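\documentclass[aps,prl,floatfix,twocolumn]{revtex4-1}
\usepackage{amssymb,amsfonts,amsmath,bm}

\newcommand{\dd}{{\rm d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Cauchy formulas for branching random walks:\\ full distribution and exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The response of a body to incident radiation is governed by the length $\ell$ that the particles travel in it and by the number $n$ of their collisions. For branching random walks, the averages of $\ell$ and $n$ obey Cauchy-like formulas under various sufficient conditions, such as isotropic scattering and a finite mean jump. We derive an identity for the whole joint distribution of $\ell$ and $n$, valid for non-exponential jumps and for anisotropic, heterogeneous and correlated collisions. We then prove that, for collision kernels with a bounded density, either Cauchy formula holds in all subcritical bodies if and only if collisions preserve the incident field up to a constant factor. We also extend both formulas to jumps of infinite mean, and obtain an optimal geometric bound on the probability of a divergent chain.
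\end{abstract}

\maketitle

Neutrons in a fissile sample and photons in a turbid one move along straight flights, separated by collisions at which they are deflected, absorbed or multiplied~\cite{case,pazsit}. A particle that enters a body thus generates a random tree~\cite{harris}, whose total length $\ell$ measures the flux and whose number of collisions $n$ measures the deposited energy. The laws of $\ell$ and $n$ can seldom be computed, least of all in media such as L\'evy glasses~\cite{barthelemy} and pebble beds~\cite{larsen}, where flights are not exponential. Exact relations that hold for every shape of the body are therefore valuable, and it is important to know how far they reach.

The best known of them states that, under uniform and isotropic illumination, a conservative walk has the same average length as a random chord, namely $\bar c=\eta_d V/\Sigma$~\cite{bardsley,BF2003,benichou,savo}. Here $V$ and $\Sigma$ are the volume and the surface of the body, and $\eta_d$ depends only on the dimension ($\eta_2=\pi$, $\eta_3=4$). With $\nu$ descendants per collision on average and a mean free path $\lambda$, the means $L=\mathbb{E}[\ell]$ and $N=\mathbb{E}[n]$ satisfy
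\begin{align}
\av{L}{\Sigma}&=\bar c\,\Big[1+\frac{\nu-1}{\lambda}\av{L}{V}\Big],\label{CL}\\
\av{N}{\Sigma}&=\frac{\bar c}{\lambda}\,\Big[1+(\nu-1)\av{N}{V}\Big],\label{CN}
\end{align}
where the subscripts refer to walkers entering through the surface and to walkers born in the volume. Zoia, Dumonteil and Mazzolo obtained these formulas for isotropic exponential flights~\cite{ZDM}. De Mulatier, Mazzolo and Zoia proved them for any jump law of finite mean, again with isotropic scattering~\cite{MMZ}, after treating non-branching walks in Ref.~\cite{JMP}. Relations between averages have since been found for binary random media~\cite{ZLM} and for isotropically placed curves and trees~\cite{BDM}. Beyond averages, surface and volume distributions have been related for non-branching walks~\cite{mazzolo2004,BF2006,ZDM}, and moment recursions are known for branching exponential flights~\cite{ZDM}. To our knowledge, neither the distribution of non-exponential branching walks nor a converse of Eqs.~\eqref{CL} and~\eqref{CN} has been treated.

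In this Letter we address both problems. We first show that, whatever the collision law, every test function $f(\ell,n)$ satisfies
\begin{equation}
\av{f}{\Sigma}=f(0,0)+\bar c\,\av{\partial_\ell f}{F}
+\frac{\bar c}{\lambda}\big[\av{f}{C}-\av{f}{V}\big],
\label{main}
\end{equation}
where $F$ and $C$ refer to walkers picked in the body during a flight and at a collision, respectively. It follows that Eqs.~\eqref{CL} and~\eqref{CN} hold in every subcritical body under a single balance condition, Eq.~\eqref{balance} below, which is much weaker than isotropy. Our central result is that this condition is also \emph{necessary}: for collision kernels with a bounded density, it is implied by the validity of either formula in all bodies of small volume. We finally treat two regimes that Eqs.~\eqref{CL} and~\eqref{CN} leave out, namely jumps of infinite mean and supercritical bodies.

\paragraph{General setup.} Let $d\ge2$. A flight $x=(\br,\bo,l)$ starts at $\br$, has direction $\bo$ and length $0<l<\infty$, and ends in a collision. The collision emits a finite number of new flights, whose number, directions and lengths may have any joint law depending on $x$. Once drawn, these flights evolve independently. We write $M(x,\dd x')$ for the mean number of descendants in $\dd x'$, and assume that its total mass is a finite constant $\nu$.

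The incident field is described by a measure on the flights of the whole space,
\begin{equation}
\rho(\dd x)=\kappa(\br,\bo)\,\dd\br\,\frac{\dd\bo}{\Omega_d}\,t_{\br,\bo}(\dd l),
\end{equation}
where $\kappa$ is positive and bounded, $\Omega_d$ is the area of the unit sphere, and $t_{\br,\bo}$ is a probability law. Let $p_{\br,\bo}(s)$ be the probability that $l>s$. We require the flux to be uniform and isotropic, i.e.,
\begin{equation}
\int_0^\infty \kappa(\br-s\bo,\bo)\,p_{\br-s\bo,\bo}(s)\,\dd s=1
\label{flux}
\end{equation}
for all $\br$ and $\bo$. One example is the homogeneous field of Ref.~\cite{MMZ}, with a fixed law $t$ of mean $\lambda$ and $\kappa=1/\lambda$. Another is given by exponential flights whose cross section $\kappa(\br,\bo)$ varies between two positive constants. No relation between $\rho$ and $M$ is assumed at this stage. By Eq.~\eqref{flux}, the weight of the flights that cover a point is constant along every oriented line. As many flights must therefore end as start in any interval, so that end points also have the density $\kappa$.

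A body is a bounded open set lying on one side of a piecewise smooth surface. It need not be convex or connected. We define $1/\lambda$ as the average of $\kappa$ over the body and over directions. A \emph{family} consists of a walker and its descendants, each followed until it leaves the body. To start a family, we pick a flight with weight $\rho$ and a point on it, in one of four ways:
\begin{itemize}
\item[$\Sigma$:] a point where the flight enters the body;
\item[$F$:] any point of the flight in the body, weighted by arc length;
\item[$V$:] its starting point, if this lies in the body;
\item[$C$:] its end point, if this lies in the body, the collision there being counted in $n$.
\end{itemize}
Brackets denote normalized averages over these choices and over the realizations.

The total weights of the four ensembles are $V/\bar c$, $V$, $V/\lambda$ and $V/\lambda$, in this order. The second is given by Eq.~\eqref{flux}, and the last two by the definition of $\lambda$. For the first, write $\br=\br_0-s\bo$, where $\br_0$ is the crossing point. Then $\dd\br=|\bo\cdot\mathbf n|\,\dd\Sigma\,\dd s$, with $\mathbf n$ the normal, and Eq.~\eqref{flux} leaves the cosine law $|\bo\cdot\mathbf n|\,\dd\Sigma\,\dd\bo/\Omega_d$. Its integral over inward directions is $\Sigma/\eta_d=V/\bar c$~\cite{santalo}. Outward crossings have the same weight. Flights that start or end on the surface, graze it, or meet one of its edges have zero weight. For a homogeneous field, the first jump has the law $t$ in the ensemble $V$, and the density $h(s)=p(s)/\lambda$ in the ensembles $\Sigma$ and $F$. The surface and volume averages are then exactly those of Ref.~\cite{MMZ}.

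\paragraph{Joint distribution.} Let $f(\ell,n)$ be bounded, with a bounded continuous derivative in $\ell$. On families with $n=\infty$ we give $f$ any fixed value and set $\partial_\ell f=0$. We use a counting argument in the spirit of the rate conservation law of queueing theory~\cite{miyazawa}. Call \emph{piece} a maximal interval $s_1<s<s_2$ of a flight inside the body. A piece begins with an entry or a birth, and finishes with an exit or a collision. Let $(\ell',n')$ describe the family started at $s_2$, with $\ell'=n'=0$ for an exit. The family started at $s$ then has length $s_2-s+\ell'$ and $n'$ collisions, and in every realization
\begin{align}
f(s_2-s_1+\ell',n')={}&f(\ell',n')\nonumber\\
&+\int_{s_1}^{s_2}\!\partial_\ell f(s_2-s+\ell',n')\,\dd s .
\label{piece}
\end{align}
We take expectations, sum over the pieces of a flight and integrate with respect to $\rho$. Sorting the pieces by the way they begin and finish gives
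\begin{equation}
\frac{V}{\bar c}\av{f}{\Sigma}+\frac{V}{\lambda}\av{f}{V}
=\frac{V}{\bar c}f(0,0)+\frac{V}{\lambda}\av{f}{C}+V\av{\partial_\ell f}{F},
\label{sum}
\end{equation}
which is Eq.~\eqref{main}. Equation~\eqref{sum} also holds for powers of $\ell$ and $n$, possibly with infinite terms, because all terms of Eq.~\eqref{piece} are then non-negative. Flights may carry an extra label that records their past without any change in the argument.

Consider for instance the model of Ref.~\cite{MMZ}, and let $G$ be the generating function of the number of descendants. Let $Q(\br)$ be the mean of $f=e^{-\beta\ell}z^n$ for an isotropic birth at $\br$, with $\beta\ge0$ and $0<z<1$. Then Eq.~\eqref{main} reads
\begin{equation}
\av{f}{\Sigma}=1-\beta\bar c\,\av{f}{F}+\frac{\bar c}{\lambda}\av{zG(Q)-Q}{V}.
\label{gen}
\end{equation}
For exponential flights the ensembles $F$ and $V$ coincide, and Eq.~\eqref{gen} generates the recursions of Ref.~\cite{ZDM}. For other jumps they differ. The difference cannot be seen on the averages, since $\partial_\ell f$ is constant for $f=\ell$ and $f=n$. This explains why Eqs.~\eqref{CL} and~\eqref{CN} keep the same form for all jump laws.

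We now return to a general collision law. Let $L(x)$ and $N(x)$ be the means for a family whose first flight is $x$, and set them to zero if $x$ starts outside the body. The descendants of the incident field are distributed as $\rho M=\int\rho(\dd x)M(x,\cdot)$, so that
\begin{equation*}
\av{L}{C}=\frac{\lambda}{V}\!\int\! L\,\dd(\rho M),\quad
\av{N}{C}=1+\frac{\lambda}{V}\!\int\! N\,\dd(\rho M).
\end{equation*}
We call the body \emph{subcritical} when $\av{N}{V}$ and $\av{N}{C}$ are finite. The mean lengths are then finite too, because $L$ is at most $1+\nu N$ times the diameter. With $\Delta=\rho M-\nu\rho$, Eq.~\eqref{sum} yields
\begin{align}
\av{L}{\Sigma}&=\bar c\Big[1+\frac{\nu-1}{\lambda}\av{L}{V}\Big]+\frac{\bar c}{V}\int L\,\dd\Delta,\label{dL}\\
\av{N}{\Sigma}&=\frac{\bar c}{\lambda}\Big[1+(\nu-1)\av{N}{V}\Big]+\frac{\bar c}{V}\int N\,\dd\Delta.\label{dN}
\end{align}
Hence Eqs.~\eqref{CL} and~\eqref{CN} hold in every subcritical body under the balance condition
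\begin{equation}
\rho M=\nu\rho .
\label{balance}
\end{equation}
If each element of length, or each collision, is weighted by a bounded function $g(\br,\bo)$, the same computation replaces the term $1$ in the square brackets by the mean of $g$ over the starting points of $F$, or of $C$. The local formulas of Ref.~\cite{MMZ} thus also follow from Eq.~\eqref{balance}.

\paragraph{Bodies of small volume.} The converse is more delicate. Each body provides only one integral of the signed measure $\Delta$, and a path lies in a body exactly when its reverse does, so that a bias in one direction might be hidden by the opposite bias in the other. From here until the end of the proof we assume that $\nu>0$ and that the densities are bounded, in the sense that
\begin{equation}
\rho(\dd x)\le A\,\dd\br\,\mu(\dd\bo\,\dd l),\qquad M(x,\cdot)\le A\,\mu .
\label{dom}
\end{equation}
Here $A$ is a constant, $\mu=t_0(\dd l)\,\dd\bo/\Omega_d$ for some probability law $t_0$ on $(0,\infty)$, and the second bound concerns the direction and length of the descendants. The law $t_0$ may have atoms. Both examples given above satisfy Eq.~\eqref{dom} when descendants are emitted with a bounded phase function and with lengths drawn from $t_{\br,\bo}$.

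A flight drawn from $\mu$ at any point stays in the body with probability at most $t_0((0,\delta])+V/v_\delta$, where $v_\delta$ is the volume of a ball of radius $\delta$. For small $\delta$ and then small $V$, this is less than $1/(2A)$. Each collision then leads on average to at most $1/2$ collision in the next generation, and $N\le2$. All bodies of sufficiently small volume are thus subcritical, whatever their diameter. Suppose that Eq.~\eqref{CN}, or else Eq.~\eqref{CL}, holds in all bodies whose volume is below some such threshold $v>0$. We shall deduce Eq.~\eqref{balance}.

Set $K=M/\nu$ and $D=\rho K-\rho=\Delta/\nu$. Let $\mathbb P_\alpha$ be the law of the unconfined, non-branching walk whose flights form a Markov chain with kernel $K$ and initial measure $\alpha$. It is linear in $\alpha$. We denote by $X_{[s,s']}$ the stretch of this walk between the arc lengths $s$ and $s'$. By Eq.~\eqref{dom}, each new flight exceeds some fixed length with conditional probability at least $1/2$, so that the walk is infinitely long. Moreover, each $\rho K^j$ is bounded by a multiple of $\dd\br\,\mu$, since end points are uniform under the latter measure.

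Define a measure on finite oriented polygonal paths by
\begin{equation}
\Gamma_\alpha=\sum_{j\ge1}\mathbb P_\alpha(\text{first $j$ flights}\in\cdot\,)
\label{GN}
\end{equation}
in the case of Eq.~\eqref{CN}, and by
\begin{equation}
\Gamma_\alpha=\int_0^\infty\mathbb P_\alpha(X_{[0,s]}\in\cdot\,)\,\dd s
\label{GL}
\end{equation}
in the case of Eq.~\eqref{CL}. Let $j(w)$ be the number of segments of a path $w$. Since $M^{j-1}=\nu^{j-1}K^{j-1}$, summing over generations shows that $\int N\dd\alpha$, respectively $\int L\,\dd\alpha$, equals
\begin{equation*}
\int\nu^{\,j(w)-1}\,\mathbf 1(w\subset V)\,\Gamma_\alpha(\dd w).
\end{equation*}
By Eq.~\eqref{dN} or~\eqref{dL}, the positive measures $\nu^{j}\Gamma_{\rho K}$ and $\nu^{j}\Gamma_\rho$ therefore give the same finite mass to the event $\{w\subset V\}$ whenever $V<v$.

Consider the bodies that are interiors of finite unions of closed dyadic cubes, and fix one of them, $V_0$, of volume less than $v$. As $V$ runs over those contained in $V_0$, the events $\{S\subset V\}$ are stable under intersection. They also generate the Borel sets of the space of compact sets $S\subset V_0$, because the events $\{S\subset U\}$ with $U$ open do so~\cite{matheron}, and each $U$ is an increasing union of such bodies. By Dynkin's uniqueness theorem, our two measures induce the same measure on the \emph{traces} of the paths in $V_0$, i.e., on the paths seen as point sets. Since $d\ge2$, every polygonal trace lies in one of the countably many possible $V_0$, and the restriction to $V_0$ can be lifted.

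By Eq.~\eqref{dom}, almost every path has distinct vertices and no two parallel segments. Its trace then determines the segments and their order, up to the reversal $w\mapsto w^*$. The factor $\nu^{j}$ is the same for $w$ and $w^*$ and can be divided out. We conclude that
\begin{equation}
\Gamma_D(B)=-\Gamma_D(B^*)
\label{odd}
\end{equation}
for every Borel set $B$ of paths such that $\Gamma_\rho$ and $\Gamma_{\rho K}$ are finite on $B\cup B^*$. It remains to exclude a defect that is odd under reversal.

\paragraph{Number of collisions.} Take $\Gamma$ as in Eq.~\eqref{GN}, and let $B$ be a set of flights contained in a bounded region. For paths with one segment, Eq.~\eqref{odd} reads $D(B)=-D(B^*)$. Consider next the paths with two segments whose second flight is in $B$. Their mass is $DK(B)$. The reversed paths are those whose first flight is in $B^*$, and their mass is $D(B^*)$, because $K$ is normalized. Equation~\eqref{odd} thus gives $DK(B)=-D(B^*)=D(B)$: the defect is invariant under collisions. Iterating $\rho K=\rho+D$, we get
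\begin{equation}
\rho K^j(B)=\rho(B)+j\,D(B)
\end{equation}
for all $j$. The left hand side is never negative, so $D(B)\ge0$. The same holds for $B^*$, whence $D(B)=0$. This proves that Eq.~\eqref{CN} implies Eq.~\eqref{balance}.

\paragraph{Travelled lengths.} Take now $\Gamma$ as in Eq.~\eqref{GL}, and let $\gamma_s$ be the signed law of $X_{[0,s]}$ under $\mathbb P_D$. Reversal preserves length, so Eq.~\eqref{odd} shows that $\gamma_s$ is odd for almost every $s$. Fix such an $s$, and a set $B$ of paths of length $s$ contained in a bounded region. For almost every $\tau>0$ the measure $\gamma_{s+\tau}$ is odd as well. Reversing a path of length $s+\tau$ exchanges its final and initial stretches, which gives
\begin{equation}
\mathbb P_D(X_{[\tau,\tau+s]}\in B)=-\gamma_s(B^*)=\gamma_s(B).
\label{stat}
\end{equation}
Let $b(\tau)$ be the indicator of the event on the left, let $l$ be the length of the first flight, and set
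\begin{equation*}
I(T)=\mathbb E_\rho\int_0^{l}b(T+\tau)\,\dd\tau\ \ge0 .
\end{equation*}
By Eq.~\eqref{flux}, $I(0)$ is at most the volume of the region, and is finite. Splitting $\int_0^{l+T}b(\tau)\dd\tau$ once at $l$ and once at $T$, we obtain
\begin{align}
I(T)&=I(0)+\int_0^T\mathbb E_\rho\big[b(l+\tau)-b(\tau)\big]\dd\tau\nonumber\\
&=I(0)+T\,\gamma_s(B).
\end{align}
The second line follows from Eq.~\eqref{stat}, because the walk that remains after the first flight has the law $\mathbb P_{\rho K}$. Letting $T\to\infty$ shows that $\gamma_s(B)\ge0$. As the same is true of $B^*$, we have $\gamma_s=0$. A first flight shorter than $s$ is almost surely the part of $X_{[0,s]}$ that precedes its first corner. Hence $D$ vanishes on such flights, and $s$ can be taken arbitrarily large. Equation~\eqref{CL} therefore implies Eq.~\eqref{balance}, which completes the proof of the announced equivalence.

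\paragraph{Infinite mean free path.} Consider a homogeneous field with an arbitrary law $t$, and drop the factor $1/\lambda$ from $\rho$, which does not affect Eq.~\eqref{balance}. If $\lambda=\infty$, the entering flights have infinite weight. Those that \emph{collide} before leaving, however, always have finite weight. Indeed, along a chord of length $c$, a first collision at depth $s<c$ has weight $p(s)\dd s$, and the total is
\begin{equation}
\Lambda(c)=\int_0^c p(s)\,\dd s=\int\min(l,c)\,t(\dd l).
\end{equation}
We denote by $\av{\cdot}{\Sigma}'$ the average over these walkers, and by an overline the average over uniform isotropic chords.

Assume that Eq.~\eqref{balance} holds and that the body is subcritical, and sum Eq.~\eqref{piece} only over the pieces that finish with a collision. Entries now weigh $\overline{\Lambda(c)}\,V/\bar c$ and collisions weigh $V$. For $f=n$, the omitted births have $n=0$, and we get at once
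\begin{equation}
\av{N}{\Sigma}'=\frac{\bar c}{\overline{\Lambda(c)}}\Big[1+(\nu-1)\av{N}{V}\Big].
\label{IN}
\end{equation}
For $f=\ell$, let $u$ be the distance from $\br$ to the surface along $\bo$. The omitted births at $(\br,\bo)$ carry the length $u\,p(u)$, and the retained pieces cover $(\br,\bo)$ with weight $\Lambda(u)$. Thus
\begin{align*}
\frac{V}{\bar c}\,\overline{\Lambda(c)}\,\av{L}{\Sigma}'={}&V(\nu-1)\av{L}{V}\\
&+\int_V\dd\br\int\frac{\dd\bo}{\Omega_d}\big[u\,p(u)+\Lambda(u)\big].
\end{align*}
The integrand is the derivative of $u\Lambda(u)$. Integrating it along each chord, the last term becomes $\overline{c\Lambda(c)}\,V/\bar c$, and
\begin{equation}
\av{L}{\Sigma}'=\frac{\overline{c\,\Lambda(c)}+\bar c\,(\nu-1)\av{L}{V}}{\overline{\Lambda(c)}} .
\label{IL}
\end{equation}

Equations~\eqref{IN} and~\eqref{IL} require no moment of $t$. When $\lambda$ is finite, a walker collides on its chord with probability $\Lambda(c)/\lambda$, and restoring the uncollided walkers gives back Eqs.~\eqref{CL} and~\eqref{CN}. For $\nu=1$ both formulas are explicit and independent of the collision law. For L\'evy flights with $p(s)\sim(l_0/s)^{a}$ and $0<a<1$, for instance, $\av{N}{\Sigma}'\sim(1-a)\,\bar c/(l_0^{a}\,\overline{c^{1-a}})$ as the body is dilated.

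\paragraph{Survival probability.} We return to a field that obeys Eqs.~\eqref{flux} and~\eqref{balance}, and let $\nu>1$. In a supercritical body the averages diverge, but Eq.~\eqref{main} remains valid. Assume that the number of descendants has a fixed generating function $G$, and that their flights are drawn independently from $K(x,\cdot)$. Let $e(x)$ be the probability that the family started by the flight $x$ is finite. A collision ending $x$ then has a finite progeny with probability $G(Ke(x))$, and Eq.~\eqref{balance} gives $\av{Ke}{C}=\av{e}{V}$. For $f=\mathbf 1(n=\infty)$, Eq.~\eqref{main} reads
\begin{equation*}
\mathbb P_\Sigma(n=\infty)=\frac{\bar c}{\lambda}\big[\av{e}{V}-\av{G(Ke)}{C}\big],
\end{equation*}
an identity obtained for isotropic exponential flights in Ref.~\cite{ZDM}. Since $G$ is convex, Jensen's inequality gives $\av{G(Ke)}{C}\ge G(\av{e}{V})$, and therefore
\begin{equation}
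\mathbb P_\Sigma(n=\infty)\le\frac{\eta_dV}{\lambda\Sigma}\,\max_{0\le y\le1}\big[y-G(y)\big].
\label{surv}
\end{equation}
No unknown volume average is left. If collisions yield either zero or two descendants, the maximum is $(\nu-1)^2/(2\nu)$.

The bound is optimal for every body, every such $G$, and every $\lambda$ larger than the diameter. To see this, let $y_0$ achieve the maximum and set $\theta=(1-y_0)/(1-G(y_0))$, which lies in $(0,1)$. Let jumps have a small length $\epsilon$ with probability $\theta$, and the length $(\lambda-\theta\epsilon)/(1-\theta)\ge\lambda$ otherwise. Let all descendants be emitted backwards, so that Eq.~\eqref{balance} holds. Long jumps always escape, while short ones retrace the same segment. If this segment lies in the body, the family is a Galton-Watson process. Its extinction probability, counted from a birth, is the smallest root of $y=1-\theta+\theta G(y)$~\cite{harris}, which is $y_0$. Let $\phi$ be the fraction of the pairs $(\br,\bo)$ whose segment of length $\epsilon$ lies in the body. The survival probabilities in the ensembles $V$ and $C$ are $\phi(1-y_0)$ and $\phi(1-G(y_0))$. By Eq.~\eqref{main}, $\mathbb P_\Sigma(n=\infty)$ is then $\phi$ times the right hand side of Eq.~\eqref{surv}, and $\phi\to1$ as $\epsilon\to0$.

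\paragraph{Discussion and perspectives.} The balance condition is easy to test. Suppose that directions are redistributed by a phase function $\Phi_\br(\bo,\bo')$, normalized with respect to $\dd\bo'/\Omega_d$, and that new lengths are drawn from $t_{\br,\bo'}$. Then Eq.~\eqref{balance} states that, almost everywhere,
\begin{equation}
\int\frac{\dd\bo}{\Omega_d}\,\kappa(\br,\bo)\,\Phi_\br(\bo,\bo')=\kappa(\br,\bo').
\end{equation}
In the setting of Ref.~\cite{MMZ}, isotropy is thus replaced by the requirement that $\Phi$ be normalized in its first argument too, and for bounded $\Phi$ nothing weaker will do. Every phase function that depends only on $\bo\cdot\bo'$ qualifies. Detailed balance, a classical sufficient condition for exponential flights~\cite{bardsley,JMP}, is not needed. By contrast, a bias $\Phi=1+\mathbf a\cdot\bo'$ with $\mathbf a\ne0$, however weak, makes each formula fail in some body. Successive lengths may also be correlated, provided that the kernel preserves the joint law of length and direction.

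The converse also constrains the entry law. Take $\nu=1$, isotropic scattering and a jump law $t$. Any bounded non-increasing density for the first jump has the form $\tilde p/\tilde\lambda$ for some law $\tilde t$ of mean $\tilde\lambda$, and so arises from a homogeneous field. Equation~\eqref{dom} holds with $t_0=(t+\tilde t)/2$, and balance means that $\tilde t=t$. Among such densities, only $h=p/\lambda$ therefore gives $\av{L}{\Sigma}=\bar c$ for all bodies. In Ref.~\cite{JMP}, this density was singled out by the pointwise requirement of a uniform collision density.

Neither of our two restrictions can simply be removed. Constant jumps with exact backscattering and $\nu=1$, an example discussed in Ref.~\cite{JMP}, are balanced. They can however trap the walkers born inside a large body, which is then not subcritical, and $\av{L}{\Sigma}=\bar c$ fails. As for Eq.~\eqref{dom}, take an exponential incident field, and let each collision emit one particle straight ahead with an exponential jump of rate $(1+\mathbf a\cdot\bo)/\lambda$, where $0<|\mathbf a|<1$. Balance is violated. Yet all paths are chords, and the excess of collisions on one orientation of a chord cancels the deficit on the other, so that both formulas hold in every body.

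Our proof of the converse relies on non-convex bodies, and we do not know whether convex ones would suffice. It would also be useful to make it quantitative, so that a measured departure from Eq.~\eqref{CL} could serve to estimate the directional bias of a medium or of a population of moving organisms.

\end{document}
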